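\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\DPP}{\mathrm{DPP}}
\DeclareMathOperator*{\Res}{Res}
\title[A short proof of the weighted ASM--DPP theorem]{A short proof of the equality
of the weighted enumerations of alternating sign matrices and descending plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Behrend, Di Francesco and Zinn-Justin proved a conjecture of Mills, Robbins and Rumsey
according to which three statistics on $n\times n$ alternating sign matrices (ASMs) have
the same joint distribution as three statistics on descending plane partitions (DPPs)
with parts at most~$n$. We give a shorter proof of the full theorem, in which no
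determinant formula for ASMs is needed. The refined weighted counts of both kinds of
object are shown to satisfy one linear system, which determines them by induction on~$n$.
For ASMs, the equations say that the residues of a rational function add up to zero. For
DPPs, they say that a determinant with two equal columns vanishes. The only combinatorial
result quoted without proof is the Lindstr\"om--Gessel--Viennot theorem.
\end{abstract}
\maketitle

\section{Preliminaries}
Descending plane partitions (DPPs) go back to the work of Andrews~\cite{And} on
cyclically symmetric plane partitions, and alternating sign matrices (ASMs) to that of
Mills, Robbins and Rumsey~\cite{MRR1,MRR2}. The latter authors noticed that the two
families appeared to be equinumerous, and conjectured that they remain so when three
statistics are prescribed on each side~\cite[Conj.~3]{MRR2}. The early history is told by
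Bressoud~\cite{Bre}.

The conjecture was proved by Behrend, Di Francesco and Zinn-Justin~\cite{BDZ}. Their
argument starts from the Izergin--Korepin determinant~\cite{Ize,Kor}, lets its spectral
parameters coalesce, and transforms the resulting matrix in several stages into one whose
determinant counts DPPs. The purpose of the present paper is to show that all of these
steps can be omitted.

We fix the weights of two of the statistics, and regard the $n$ weighted counts indexed by
the third as the coordinates of a linear functional on power series modulo~$u^n$. For both
ASMs and DPPs, this functional turns out to take the same value on $f(u)$ as on
$f(\phi(u))$, where $f$ is any polynomial of degree less than~$n$ and $\phi$ is a certain
M\"obius transformation. That property determines the functional up to a scalar, and the
scalar is supplied by the case $n-1$.

The paper is arranged as follows. Sections~\ref{defs} and~\ref{stats} fix the notation,
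and Section~\ref{conj} states the theorem and describes earlier work, including the
sources of the ideas used here. Section~\ref{main} reduces the theorem to three
propositions, which concern ASMs, DPPs and uniqueness, and which are proved in
Sections~\ref{ASMproof}, \ref{DPPproof} and~\ref{uniqproof}. Section~\ref{disc} contains
an example and a comparison with other approaches.

\subsection{Definitions}\label{defs}
An ASM of order $n$ is an $n\times n$ matrix in which every row, read from the left, and
every column, read from the top, has all partial sums in $\{0,1\}$ and total sum~$1$.
Equivalently, the nonzero entries of each row and column are $1,-1,1,\ldots,-1,1$. We
write $\ASM(n)$ for the set of these matrices. The first row, the first column and the
last column of an ASM each have just one nonzero entry.

A DPP with $t\ge0$ rows, of lengths $\lambda_1>\cdots>\lambda_t>0$, is an array of
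positive integers $D_{ij}$, called parts and indexed by $1\le i\le t$ and
$i\le j\le i+\lambda_i-1$, such that
\begin{equation}\label{DPPdef}
D_{ij}\ge D_{i,j+1},\qquad D_{ij}>D_{i+1,j},\qquad
\lambda_{i-1}\ge D_{ii}>\lambda_i,
\end{equation}
each inequality being imposed when its terms exist. We write $\DPP(n)$ for the set of DPPs
with no part greater than~$n$. This restriction amounts to putting $\lambda_0=n$
in~\eqref{DPPdef}. A part $D_{ij}$ is called special if $D_{ij}\le j-i$.

\subsection{Statistics and generating functions}\label{stats}
We use the notation of~\cite{BDZ}. For $A\in\ASM(n)$, let $\mu(A)$ be the number of
entries $-1$, let $\rho(A)+1$ be the column containing the $1$ of the first row, and let
\begin{equation}\label{nu}
\nu(A)=\sum_{i<i',\;j'\le j}A_{ij}\,A_{i'j'}.
\end{equation}
The inversion number of~\cite{MRR2} is $\nu(A)+\mu(A)$. For $D\in\DPP(n)$, let $\nu(D)$,
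$\mu(D)$ and $\rho(D)$ count the nonspecial parts, the special parts and the parts equal
to~$n$, respectively. In both cases $0\le\rho\le n-1$. Put
\[
Z_\ASM(n,k)=\sum_{\substack{A\in\ASM(n)\\ \rho(A)=k}}x^{\nu(A)}y^{\mu(A)},\qquad
Z_\DPP(n,k)=\sum_{\substack{D\in\DPP(n)\\ \rho(D)=k}}x^{\nu(D)}y^{\mu(D)}.
\]
For example, for $n=3$ and $k=0,1,2$, both sums take the values
\begin{equation}\label{three}
1+x,\qquad x+x^2+xy,\qquad x^2+x^3.
\end{equation}

Let $n\ge2$. The elements of $\ASM(n)$ with $\rho=0$ are the block diagonal matrices
$(1)\oplus B$ with $B\in\ASM(n-1)$, and these have the same $\nu$ and $\mu$ as~$B$. The
elements of $\DPP(n)$ with $\rho=0$ are those of $\DPP(n-1)$. Hence
\begin{equation}\label{init}
Z_\ASM(n,0)=\sum_{k=0}^{n-2}Z_\ASM(n-1,k),\qquad
Z_\DPP(n,0)=\sum_{k=0}^{n-2}Z_\DPP(n-1,k).
\end{equation}

\subsection{The Mills, Robbins and Rumsey conjecture}\label{conj}
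The result to be proved is \cite[Thm.~1]{BDZ}.

\begin{theorem}[Behrend, Di Francesco, Zinn-Justin]\label{thm}
For all $n\ge1$ and all $p$, $m$ and~$k$, the sets $\ASM(n)$ and $\DPP(n)$ contain equally
many elements with $(\nu,\mu,\rho)=(p,m,k)$. In other words,
\[
Z_\ASM(n,k)=Z_\DPP(n,k),\qquad 0\le k\le n-1,
\]
as polynomials in $x$ and $y$.
\end{theorem}

The earlier work closest to this paper is listed below. None of its results is assumed in
Section~\ref{main}.
\begin{list}{$\bullet$}{\setlength{\labelwidth}{2mm}\setlength{\leftmargin}{5mm}}
\item\textit{The general case.}
The proof of~\cite{BDZ} is presented in terms of truncated infinite matrices by
Di Francesco~\cite{DiF}, and a fourth statistic is added in~\cite{BDZ2}. A preprint of
Schlosser~\cite{Sch} quotes the theorem and proposes a bijection, built from local rules,
between the sets in it.

\item\textit{The case $x=y=1$.}
This follows from the enumeration of DPPs in~\cite{MRR1} and that of ASMs by
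Zeilberger~\cite{Zei}. Fischer~\cite{Fis1,Fis2} obtained the refined ASM numbers from a
linear system, derived from operator identities for monotone triangles, together with the
initial condition~\eqref{init}. Fischer and Konvalinka~\cite{FK} turned that approach into
a bijective one. A linear system for refined DPP counts is already central to~\cite{MRR1}.
Our overall strategy is taken from these works, but the ASM equations are derived in a
different way, and for arbitrary weights.

\item\textit{Determinants from monotone triangles.}
Aigner~\cite{Aig}, Fischer and Schreier-Aigner~\cite{FS} and Yang~\cite{Yan} obtain
determinants for weighted enumerations of ASMs from operator formulae. The last two papers
use an antisymmetrizer identity (see also~\cite{AFKNT}) which produces matrices whose
entries are differences of powers, as are the columns in Proposition~\ref{DPPprop} below.

\item\textit{The six-vertex model.}
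The symmetry in Lemma~\ref{sym} and the corner evaluations~\eqref{corners} are forms of
the properties found by Korepin~\cite{Kor} and applied to ASMs by Kuperberg~\cite{Kup}.
Razumov and Stroganov~\cite{RS} deduce functional equations from such evaluations at a
cube root of unity, and Minin, Pronko and Tarasov~\cite{MPT} characterize the
inhomogeneous partition function by a system of algebraic equations.

\item\textit{Lattice paths for DPPs.}
The paths and the determinant in Section~\ref{DPPproof} are those of~\cite{BDZ}, which
builds on~\cite{MRR2} and on Lalonde~\cite{Lal}. We derive the determinant again, directly
in the form required.
\end{list}

\section{The refined enumeration}\label{main}
In this section, Theorem~\ref{thm} is proved. Since it asserts an identity of polynomials,
we may take $x$ and $y$ to be positive real numbers. Fix $n\ge2$, and put
\begin{equation}\label{phi}
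\phi=\phi(u)=1+\frac{xu}{1-yu},\qquad e_k(u)=(u-1)^k\,u^{n-1-k}\quad(0\le k\le n-1).
\end{equation}
Let $V=\mathbb{C}[[u]]/(u^n)$. The $e_k$ vanish to distinct orders at $u=0$, so they form
a basis of~$V$. We can therefore define linear functionals on $V$ by
\[
L_\ASM(e_k)=Z_\ASM(n,k),\qquad L_\DPP(e_k)=Z_\DPP(n,k).
\]
Call a linear functional $L$ on $V$ \emph{invariant} if
\begin{equation}\label{inv}
L(\phi^j-u^j)=0\qquad\text{for }j=1,\ldots,n-1,
\end{equation}
or equivalently if $L(f(\phi))=L(f(u))$ for every polynomial $f$ of degree less than~$n$.
For $g_1,\ldots,g_n\in V$, let $\det(g_1,\ldots,g_n)$ be the determinant whose $j$th
column lists the coefficients of $1,u,\ldots,u^{n-1}$ in~$g_j$.

\begin{proposition}\label{ASMprop}
The functional $L_\ASM$ is invariant.
\end{proposition}

\begin{proposition}\label{DPPprop}
The functional $L_\DPP$ is invariant, and is given by
\[
L_\DPP(g)=\det(\phi-u,\,\phi^2-u^2,\,\ldots,\,\phi^{n-1}-u^{n-1},\,g).
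\]
\end{proposition}

\begin{proposition}\label{uniq}
Two invariant functionals which agree on $e_0$ are equal.
\end{proposition}

Theorem~\ref{thm} follows by induction on $n$. For $n=1$ both sides are~$1$. If it holds
for $n-1$, then $L_\ASM(e_0)=L_\DPP(e_0)$ by~\eqref{init}. The propositions then give
$L_\ASM=L_\DPP$, which is the theorem for~$n$.

\subsection{Proof of Proposition \ref{ASMprop}}\label{ASMproof}
In this subsection, a parameter is attached to each column of an ASM. This leads to a
rational function whose poles come in pairs with opposite residues, and the proposition
follows from the residue theorem.

Let $v_1,\ldots,v_n$ be the parameters, and put
\[
\kappa=1+x-y,\qquad w_j=1-yv_j,\qquad c_j=w_j^2-\kappa w_j+x.
\]
For an entry $A_{ij}$ of an ASM, let $r\in\{0,1\}$ be the sum of the entries to its left,
and $s\in\{0,1\}$ the sum of those above it. Give the entry the weight
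\[
\begin{array}{c|ccccc}
A_{ij}&0&0&0&1&-1\\
(r,s)&(0,0)&(0,1)\text{ or }(1,0)&(1,1)&(0,0)&(1,1)\\ \hline
\text{weight}&1&w_j&x&1&c_j
\end{array}
\]
and let $W(A)$ be the product of the weights of all entries. By~\eqref{nu}, $\nu(A)$ is
the sum of $s\,(r+A_{ij})$ over all entries, so it counts the zeros with $(r,s)=(1,1)$.
Also, $v_j=0$ gives $w_j=1$ and $c_j=y$. Thus
\begin{equation}\label{hom}
W(A)=x^{\nu(A)}y^{\mu(A)}\qquad\text{when }v_1=\cdots=v_n=0.
\end{equation}
Now define
\begin{equation}\label{H}
H(u)=\sum_{A\in\ASM(n)}W(A)\prod_{j=1}^{\rho(A)}(u-v_j)
\prod_{j=\rho(A)+2}^{n}\bigl(u-\phi(v_j)\bigr).
\end{equation}

\begin{lemma}\label{sym}
$H(u)$ is symmetric in $v_1,\ldots,v_n$.
\end{lemma}

Statements of this kind are usually deduced from the Yang--Baxter equation. We give a
direct verification.

\begin{proof}
Absorb the two products in~\eqref{H} into the weights of the first row, so that a zero in
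position $(1,j)$ has weight $u-v_j$ if $r=0$, and $w_j(u-\phi(v_j))=w_j(u-1)-xv_j$ if
$r=1$.

Take two adjacent columns, with parameters $v,w,c$ on the left and $v',w',c'$ on the
right, and fix all entries outside them. In each row, this fixes the partial sums $r$ and
$r'$ just before and just after the two columns. The weights of the outside entries are
therefore fixed, and do not involve $v$ or~$v'$. It suffices to show that the total weight
of the ways of filling in the two columns lies in the ring $S$ of polynomials in $u,v,v'$
which are symmetric in $v$ and~$v'$.

Fill in the columns from the top. After a given number of rows, let $F_{ss'}$ be the total
weight of the fillings whose two column sums are $s$ and~$s'$, and write $\alpha=F_{00}$,
$\beta=(F_{10},F_{01})$ and $\gamma=F_{11}$. We claim that after each row
\begin{equation}\label{claim}
\alpha,\gamma\in S\quad\text{and}\quad\beta\in S\xi+S\eta,\qquad
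\text{where }\xi=(w',1),\quad\eta=(x,\kappa-w).
\end{equation}
After the last row, $\gamma$ is the total weight in question, so this will prove the lemma.

In the first row, either $r=r'$ or $(r,r')=(0,1)$. In the former case $\beta$ and $\gamma$
vanish, and $\alpha$ is $(u-v)(u-v')$ or $ww'(u-\phi(v))(u-\phi(v'))$. In the latter case
$\alpha=\gamma=0$ and
\[
\beta=\bigl(w'(u-1)-xv',\;u-v\bigr)=y^{-1}\bigl((yu+x-y)\,\xi-\eta\bigr).
\]
So~\eqref{claim} holds after the first row. The effect of any later row is read off from
the table of weights:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|ccc}
(r,r')&\text{possible entries}&\text{new }\alpha&\text{new }\beta&\text{new }\gamma\\ \hline
(0,0)&(0,0),\ (1,-1)&\alpha&\beta N_0&ww'\gamma\\
(1,1)&(0,0),\ (-1,1)&ww'\alpha&\beta N_1&x^2\gamma\\
(0,1)&(1,0),\ (0,1)&0&\alpha\,\xi&\beta\cdot(w,x)\\
(1,0)&(-1,0),\ (0,-1)&\beta\cdot(c,wc')&\gamma\,(xc',cw')&0
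\end{array}
\]
Here the dot denotes the scalar product, and
\[
N_0=\begin{pmatrix}w&0\\c'&w'\end{pmatrix},\qquad
N_1=\begin{pmatrix}xw'&c\\0&xw\end{pmatrix}.
\]
Each line of the table preserves~\eqref{claim}, because substituting
$c=w^2-\kappa w+x$ and $c'=w'^2-\kappa w'+x$ gives
\begin{align*}
\xi N_0&=(w+w'-\kappa)\,\xi+\eta,&(\eta-\kappa\xi)N_0&=-ww'\,\xi,\\
\xi N_1&=x(w+w')\,\xi-ww'\,\eta,&\eta N_1&=x^2\,\xi,\\
\xi\cdot(w,x)&=ww'+x,&\eta\cdot(w,x)&=\kappa x,\\
\xi\cdot(c,wc')&=w'c+wc',&\eta\cdot(c,wc')&=x(c+c')-cc',\\
(xc',cw')&=x(w+w'-\kappa)\,\xi+(x-ww')\,\eta.
\end{align*}
This proves the claim.
\end{proof}

Fix $\varepsilon$ with $0<\varepsilon<\min(1,1/y)$. Take $v_1,\ldots,v_n$ distinct and so
close to $0$ that $|v_i|<\varepsilon<|\phi(v_i)|$ for all~$i$, which is possible as
$\phi(0)=1$. Since
\begin{equation}\label{mob}
\phi(v_i)-\phi(v_j)=\frac{x\,(v_i-v_j)}{w_iw_j},
\end{equation}
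the $2n$ points $v_i$ and $\phi(v_i)$ are distinct. Define
\[
R(u)=\frac{H(u)}{\prod_{j=1}^n(u-v_j)(u-\phi(v_j))}.
\]

\begin{lemma}\label{res}
For each $i$, the residues of $R$ at $v_i$ and at $\phi(v_i)$ add up to zero.
\end{lemma}

\begin{proof}
Let $Y_i$ be the sum of $W(B)$ over $B\in\ASM(n-1)$, where the column parameters are
$v_1,\ldots,v_n$ with $v_i$ left out. By Lemma~\ref{sym}, we may compute $H$ after moving
$v_i$ to the first or the last column, keeping the other parameters in order.

Move $v_i$ to the first column and put $u=v_i$. Only the ASMs with a $1$ in the top left
corner then contribute to~\eqref{H}. In $W(A)$, the zeros of the first row have weights
$w_j$ ($j\ne i$), those of the first column have weight~$w_i$, and the remaining entries
form an arbitrary $B\in\ASM(n-1)$, with weight $W(B)$. Next, move $v_i$ to the last column
and put $u=\phi(v_i)$. Now only the ASMs with a $1$ in the top right corner contribute.
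The zeros of the first row have weight~$1$, those of the last column have weight~$x$, and
the rest is again an arbitrary~$B$. Hence
\begin{equation}\label{corners}
H(v_i)=Y_i\prod_{j\ne i}w_iw_j\bigl(v_i-\phi(v_j)\bigr),\qquad
H(\phi(v_i))=Y_i\prod_{j\ne i}x\bigl(\phi(v_i)-v_j\bigr).
\end{equation}
The two residues are therefore
\[
\frac{Y_i}{v_i-\phi(v_i)}\prod_{j\ne i}\frac{w_iw_j}{v_i-v_j}
\qquad\text{and}\qquad
\frac{Y_i}{\phi(v_i)-v_i}\prod_{j\ne i}\frac{x}{\phi(v_i)-\phi(v_j)},
\]
and these are opposite by~\eqref{mob}.
\end{proof}

Let $f$ be a polynomial of degree less than $n$. As $H$ also has degree less than $n$, we
have $f(u)R(u)=O(u^{-2})$ at infinity, so the residues of $fR$ sum to zero. By
Lemma~\ref{res}, and because $\phi$ is holomorphic for $|u|\le\varepsilon$, this says that
\begin{equation}\label{contour}
0=\sum_{i=1}^n\bigl(f(v_i)-f(\phi(v_i))\bigr)\Res_{u=v_i}R(u)
=\frac1{2\pi\mathrm{i}}\oint_{|u|=\varepsilon}\bigl(f(u)-f(\phi(u))\bigr)R(u)\,du.
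\end{equation}
Let all $v_i$ tend to $0$. By~\eqref{hom}, $R$ converges uniformly on the contour to
\[
R_0(u)=\sum_{l=0}^{n-1}Z_\ASM(n,l)\,u^{l-n}(u-1)^{-l-1}.
\]
The only pole of $R_0$ inside the contour is at $0$, and its order is at most~$n$. So
$g\mapsto-\Res_{u=0}gR_0$ is a well-defined functional on~$V$, and~\eqref{contour} shows
that it is invariant. Its value on $e_k$ is
\[
-\sum_{l=0}^{n-1}Z_\ASM(n,l)\,\Res_{u=0}\,u^{l-k-1}(u-1)^{k-l-1}=Z_\ASM(n,k).
\]
Indeed, for $l>k$ there is no pole at $0$, for $l<k$ the function is a Laurent polynomial
whose exponents are all at most~$-2$, and for $l=k$ the residue is~$-1$. The functional is
thus $L_\ASM$, and Proposition~\ref{ASMprop} is proved.

\subsection{Proof of Proposition \ref{DPPprop}}\label{DPPproof}
In this subsection, the rows of a DPP are drawn as lattice paths, and the following
theorem~\cite{GV,Lin} is applied. The weight of a path, or of a family of paths, is the
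product of the weights of its edges.

\begin{theorem*}[Lindstr\"om, Gessel, Viennot]
Let $a_1,\ldots,a_N$ and $b_1,\ldots,b_N$ be vertices of a finite acyclic directed graph
with weighted edges. Suppose that no permutation $\sigma$ other than the identity admits
vertex-disjoint paths from $a_{\sigma(i)}$ to $b_i$, $1\le i\le N$. Then the total weight
of the families of vertex-disjoint paths from $a_i$ to $b_i$, $1\le i\le N$, is the
determinant whose $(i,j)$ entry is the total weight of the paths from $a_j$ to~$b_i$.
\end{theorem*}

We use the grid $\{0,\ldots,n-1\}\times\{1,\ldots,n\}$, with unit steps to the right and
downward. A path from $(0,j)$ to $(i,1)$ is specified by the heights
$j\ge h_1\ge\cdots\ge h_i\ge1$ of its horizontal steps.

Given $n=\lambda_0>\lambda_1>\cdots>\lambda_t>\lambda_{t+1}=0$, consider paths $P_i$ from
$(0,\lambda_{i-1})$ to $(\lambda_i,1)$, for $i=1,\ldots,t+1$, and let $D_{i,i+l-1}$ be the
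height of the $l$th horizontal step of~$P_i$. This produces exactly once each array of
positive integers with row lengths $\lambda_1,\ldots,\lambda_t$, weakly decreasing rows and
$D_{ii}\le\lambda_{i-1}$. The paths are disjoint precisely when, for $1\le i\le t$ and
$0\le l\le\lambda_{i+1}$, the lowest point of $P_i$ with abscissa $l$ is above the highest
such point of~$P_{i+1}$. This condition reads $D_{ii}>\lambda_i$ for $l=0$, and
$D_{i,i+l}>D_{i+1,i+l}$ for $l\ge1$. By~\eqref{DPPdef}, the disjoint families correspond
to the elements of $\DPP(n)$ with the given row lengths.

The part $D_{i,i+l-1}$ is special if and only if it is less than~$l$. Accordingly, with $z$
an indeterminate, give the step from $(l-1,h)$ to $(l,h)$ the weight $y$ if $h<l$, the
weight $x$ if $l\le h<n$, and the weight $xz$ if $h=n$. Give vertical steps the weight~$1$.
The family corresponding to $D$ then has weight $x^{\nu(D)}y^{\mu(D)}z^{\rho(D)}$.

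Let $G_j\in V$ be the series in which the coefficient $[u^i]G_j$ of $u^i$ is the total
weight of the paths from $(0,j)$ to $(i,1)$. To find it, take $0\le k\le j\le n-1$ and
consider the height sequences which consist of $k$ terms equal to $n$, followed by terms
at most~$j$. The terms with $h_l\ge l$ form an initial segment, of some length $d$ with
$k\le d\le j$. There are $\binom{j-k}{d-k}$ choices for
$j\ge h_{k+1}\ge\cdots\ge h_d\ge d$. The later terms form an arbitrary partition with parts
at most~$d$, which contributes $(1-yu)^{-d}$. Modulo $u^n$, these sequences therefore have
the generating function
\[
z^k\sum_{d=k}^{j}\binom{j-k}{d-k}\Bigl(\frac{xu}{1-yu}\Bigr)^d=z^k(\phi-1)^k\phi^{j-k}.
\]
Taking $k=0$, and then taking $j=n-1$ and summing over $k$, we obtain
\begin{equation}\label{G}
G_j=\phi^j\quad(1\le j\le n-1),\qquad G_n=\sum_{k=0}^{n-1}z^k\,e_k(\phi).
\end{equation}

Write $\Gamma(g)$ for the determinant in Proposition~\ref{DPPprop}. We claim that
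\begin{equation}\label{minors}
\sum_{k=0}^{n-1}z^kZ_\DPP(n,k)
=\sum_{T\subseteq\{1,\ldots,n-1\}}\det\bigl([u^i]G_j\bigr)_{i\in\{0\}\cup T,\;j\in T\cup\{n\}}
=\Gamma(G_n).
\end{equation}
The first equality is the Lindstr\"om--Gessel--Viennot theorem, applied for each set
$T=\{\lambda_1,\ldots,\lambda_t\}$ of row lengths. Its hypothesis holds because the paths
start on the left side of the grid and end on the bottom side, so that disjoint paths must
be nested. For the second equality, expand $\Gamma(G_n)$ by linearity in the first $n-1$
columns, choosing $\phi^j=G_j$ for $j\in T$ and $-u^j$ for $j\notin T$. A column $-u^j$ is
the $j$th column and has its only nonzero entry, $-1$, in the $(j+1)$th row. In the Laplace
expansion along all such columns, each contributes the factor $(-1)\cdot(-1)^{2j+1}=1$, and
the complementary minor is the one displayed.

By~\eqref{G} and~\eqref{minors}, $Z_\DPP(n,k)=\Gamma(e_k(\phi))$. Now $\Gamma$
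satisfies~\eqref{inv}, since a determinant with two equal columns is zero. Hence
$\Gamma(e_k(u))=\Gamma(e_k(\phi))=Z_\DPP(n,k)$ for every~$k$. Thus $\Gamma=L_\DPP$, and
Proposition~\ref{DPPprop} is proved.

\subsection{Proof of Proposition \ref{uniq}}\label{uniqproof}
By Proposition~\ref{DPPprop},
\[
\det(\phi-u,\ldots,\phi^{n-1}-u^{n-1},e_0)=Z_\DPP(n,0),
\]
which is positive because $x,y>0$ and the empty DPP contributes~$1$. The $n$ columns
therefore form a basis of~$V$. An invariant functional vanishes on the first $n-1$ of them,
so it is determined by its value on~$e_0$. This proves Proposition~\ref{uniq}, and
completes the proof of Theorem~\ref{thm}.

\section{Discussion}\label{disc}
We end by writing out the linear system and indicating where the proof saves work.

\subsection{Linear equations for the weighted enumeration of ASMs and DPPs}
Expanding $u^i\,(u-(u-1))^{n-1-i}$ gives $u^i=\sum_k(-1)^k\binom{n-1-i}{k}e_k$. In terms of
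the unknowns $X_k=L(e_k)$, the conditions~\eqref{inv} are thus
\[
\sum_{i,k=0}^{n-1}(-1)^k\binom{n-1-i}{k}X_k\;[u^i](\phi^j-u^j)=0,\qquad j=1,\ldots,n-1.
\]
For $n=3$ they read
\[
x(1+y)X_0-(1+x)X_1+X_2=0,\qquad x(2+x+2y)X_0-2(1+x)X_1+X_2=0.
\]
With the value $X_0=1+x$ supplied by~\eqref{init}, their solution is~\eqref{three}.

Combining Theorem~\ref{thm} with Proposition~\ref{DPPprop} also gives
\[
Z_\ASM(n,k)=\det\bigl(\phi-u,\,\ldots,\,\phi^{n-1}-u^{n-1},\,(u-1)^ku^{n-1-k}\bigr).
\]
This is equivalent to the determinant formula of~\cite[Sec.~4.1]{BDZ}.

\subsection{Comparison with other proofs}
The DPP side of the argument is essentially that of~\cite{BDZ}, and the saving lies in
everything else. The only properties of the inhomogeneous ASM weights used here are
symmetry in one set of parameters and evaluation at a corner. Such properties are already
needed to prove the Izergin--Korepin formula, which is the starting point of~\cite{BDZ}.
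After that formula, the proof in~\cite{BDZ} uses a parameterization of $x$, $y$ and $z$ by
spectral parameters, a confluent limit of the determinant, factorizations involving two
families of triangular matrices, a root of an auxiliary quadratic, and an identity between
the generating functions of the ASM and DPP matrices. Here the formula and all of these
steps are replaced by Lemma~\ref{res}, the residue calculation which follows it, and
Proposition~\ref{uniq}. The limit $v_i\to0$ requires only continuity, since the contour
in~\eqref{contour} stays away from the poles that merge. The statistic $\rho$ requires no
separate treatment, since it indexes the unknowns.

The route through monotone triangles~\cite{FS,Yan} also avoids the Izergin--Korepin
formula. A proof of Theorem~\ref{thm} along that route needs an operator formula for an
arbitrary bottom row, an antisymmetrizer identity and a confluent limit of a determinant,
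which must then be matched with a determinant for DPPs. None of these is needed here.

The present proof still rests on the integrability of the six-vertex model, in the form of
Lemma~\ref{sym}, and it is not bijective. It would be interesting to have a combinatorial
proof of Proposition~\ref{ASMprop} which does not use the parameters~$v_j$.

\end{document}
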